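\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\setenumerate{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The shape of minimal counterexamples]{The generalized Dixmier conjecture and the shape of minimal counterexamples}
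\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a descent procedure for counterexamples to the Dixmier conjecture, and to its generalization to domains Morita equivalent to the first Weyl algebra. It lowers the degree unless the Newton polygon has a single edge, of one specific type. We deduce that two elements with commutator one generate the algebra whenever the greatest common divisor of their total degrees is a product of at most two primes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A_1$ be the first Weyl algebra over $\C$, with generators $X,Y$ and relation $[Y,X]=1$. Every domain Morita equivalent to $A_1$ can be realized as $A=\{f:fI\subseteq I\}$, where $I$ is a nonzero right ideal of $A_1$ and $f$ runs over the division ring of fractions of $A_1$. We always use such a realization, so that the elements of $A$ have a total degree.

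The Dixmier conjecture (DC), posed in~\cite{D}, says that every endomorphism of $A_1$ is invertible. The generalized conjecture (DC$'$) says that every homomorphism $A_1\to A$ is an isomorphism. It goes back to Berest, Eshmatov and Eshmatov. Kanel-Belov and Fedorov~\cite{KF} show that it is equivalent to the invertibility of all the endomorphisms of $\operatorname{Mat}_2(A_1)$, and that it follows from the plane Jacobian conjecture, as DC does by~\cite{T} and~\cite{BK}. Since Alp\"oge's counterexample to the Jacobian conjecture in dimension three, the analogue of DC for $A_n$ is known to fail for $n\ge3$ (see~\cite{KF}). A proof of DC has been announced by Zheglov~\cite{Z}. It does not treat DC$'$, both conjectures are listed as open in~\cite{KF}, and we do not use it.

A classical way to measure a possible counterexample $(P,Q)$ is by $\gcd(\deg P,\deg Q)$. For Jacobian pairs this number is not $1$~\cite{Mag}, is not a prime, is not twice a prime, and is at least $16$ (see~\cite{H}, \cite{GGV2} and the references there). Guccione, Guccione and Valqui prove the bound $16$ for DC in~\cite{GGV1}, and they observe in~\cite{GGV2} that their exclusion of twice a prime carries over to DC. Our first result excludes all products of two primes.

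\begin{thmA}
Let $P,Q\in A$ satisfy $[Q,P]=1$. If $\gcd(\deg P,\deg Q)$ has at most two prime factors, counted with multiplicity, then $P$ and $Q$ generate $A$.
\end{thmA}

It is a consequence of the following description of minimal counterexamples. The notation is explained in Sections~1 and~2.

\begin{thmB}
If \textup{DC$'$} is false, then there are pairs $P,Q$, in some $A$, with $[Q,P]=1$, $\deg P<\deg Q$ and $\deg P\nmid\deg Q$. Take one with $\gcd(\deg P,\deg Q)$ minimum. After an automorphism of $A_1$ and a conjugation, the Newton polygon of $P$ has exactly one edge whose direction $(\rho,\sigma)$ satisfies $\rho+\sigma>0$. For this edge $\sigma<0$,
$$
\ell_{\rho,\sigma}(P)=\bigl(x\,f(x^{-\sigma}y^{\rho})\bigr)^m\qquad\text{and}\qquad QP=\sum_{j\ge1}c_jP^{j/m}+H,
$$
where $f$ is a polynomial, $f(0)\ne0$, $v_{\rho,\sigma}(H)=\rho+\sigma$ and $c_1\ne0$. Moreover, some prime divides $m$ and all the $j\ge2$ with $c_j\neq0$.
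\end{thmB}

We are not able to discard this last configuration, and so we do not prove DC or DC$'$.

In~\cite{GGV1} an edge is cut by an automorphism of an algebra that contains fractional powers of $X$, and the result is no longer a counterexample. We cut an edge in such a way that the result is again a counterexample to DC$'$. To the edge corresponds a pseudodifferential operator $H$ with $[H,P]=P$. Its differential part generates a one-parameter deformation of $(P,Q)$. We show that the deformed pair still lies in a domain Morita equivalent to the Weyl algebra, and that in suitable coordinates it has a limit, in which the edge is gone. The domain may change along the way, so DC$'$ is needed even if one is only interested in DC.

Several ingredients are borrowed. Theorem~\ref{central} is a version of a result of Joseph~\cite{J}, and expansions in fractional powers of $P$ go back to Magnus~\cite{Mag}. The deformation is built as in the theory of the KP hierarchy and its additional symmetries (\cite{Mu}, \cite{OS}). That such flows deform the equation $[Q,P]=1$ isomonodromically is explained in~\cite{Mo}. Lemmas~\ref{lattice} and~\ref{mero} are formal counterparts of Deligne's lattices~\cite{De} and of Malgrange's meromorphy theorem~\cite{Mal}.

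In Section~1 we introduce the valuations that we use, and in Section~2 we attach to each of them an expansion of $QP$. In Section~3 we bring a minimal pair into a standard position. The deformation is constructed in Section~4 and its limit in Section~5. In the last section we prove Theorems~A and~B.

\section{Preliminaries}

In this section we introduce two kinds of valuations and the pairs that we will study.

For a field $L$ of characteristic zero, $W(L)$ is the division ring of fractions of $A_1(L)$. We write $\{f,g\}:=f_yg_x-f_xg_y$ for $f,g\in L(x,y)$, and $f\doteq g$ if $f$ is a nonzero scalar multiple of $g$.

\begin{notations}
A \emph{direction} is a pair $(\rho,\sigma)\in\R^2$ with $\rho+\sigma>0$, up to a positive factor. Directions are ordered counterclockwise, from $(1,-1)$ to $(-1,1)$. For $f=\sum a_{ij}X^iY^j\ne0$ we let $v_{\rho,\sigma}(f)$ be the maximum of $\rho i+\sigma j$ over $a_{ij}\neq 0$. The \emph{leading form} $\ell_{\rho,\sigma}(f)$ is the sum of the $a_{ij}x^iy^j$ for which the maximum is attained. We set $\deg:=v_{1,1}$. A direction is an \emph{edge} of $f$ if $\ell_{\rho,\sigma}(f)$ is not a monomial; in this case we take $\rho,\sigma$ to be coprime integers.
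\end{notations}

\begin{notations}
An \emph{exponential polynomial} is a finite sum of terms $c\,\theta^ne^{\lambda\theta}$ with $c,\lambda\in\C$. Their field of fractions is $K_0\subseteq\C((\theta))$. We let $k$ be an algebraic closure of the subfield generated over $\C$ by $\theta$ and the $e^{\lambda\theta}$ with $\lambda\in i\R$, and $\partial$ the extension of $d/d\theta$ to $k$. We let $K\supseteq K_0$ be the field of the series
$$
a=\sum_{\nu\in\R}a_\nu e^{\nu\theta},\qquad a_\nu\in k,
$$
with finitely many nonzero terms above any given $\nu$. The largest $\nu$ with $a_\nu\ne0$ is denoted $|a|$. The derivation $d/d\theta$, both of $K$ and of $\C((\theta))$, is denoted $D$. For $f=\sum a_{ij}X^iY^j\in A_1(K)$ we set
$$
w_{\rho,\sigma}(f):=\max\bigl(|a_{ij}|+\rho i+\sigma j\bigr).
$$
The leading form of $f$ lies in $k[x,y]$. It is obtained from the terms that attain the maximum, replacing each $a_{ij}$ by its leading coefficient.
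\end{notations}

\begin{remark}\label{eigen}
If $c\in k^\times$, $\nu\in\R$ and $\partial c=\nu c$, then $\nu=0$ and $c\in\C$. Indeed, taking a norm we get that $e^{n\nu\theta}$, for some $n\geq 1$, is a quotient of exponential polynomials with imaginary exponents, which forces $\nu=0$. Note also that $k\simeq\C$ as abstract fields.
\end{remark}

By a \emph{valuation} $v$ we mean one of the $v_{\rho,\sigma}$ or $w_{\rho,\sigma}$ with $\eta:=\rho+\sigma>0$. When $v$ is understood we write $\ov f$ for the leading form. Valuations are additive and leading forms are multiplicative, so both extend to the division ring and to its completion, and both are invariant under conjugation. As usual,
\begin{equation}\label{bracket}
v([f,g])\le v(f)+v(g)-\eta,
\end{equation}
with equality if and only if $\{\ov f,\ov g\}\ne0$, and then $\ov{[f,g]}=\{\ov f,\ov g\}$.

\begin{remark}\label{tend}
Fix $f\ne0$ in the division ring. If we add a small $(\delta_1,\delta_2)$ to $(\rho,\sigma)$, then the value of $f$ changes by the $(\delta_1,\delta_2)$-degree of $\ov f$, and the new leading form is the $(\delta_1,\delta_2)$-leading form of $\ov f$. Similarly, on $W(K)$ we have $t^{-1}w_{t\rho,t\sigma+\sigma_0}(f)\to v_{\rho,\sigma}(f)$ when $t\to\infty$, and for large $t$ the value and the leading form of $f$ are those of $\ell_{\rho,\sigma}(f)$. In both situations we say that the varying valuation is \emph{close to} the fixed one, and that the new value and leading form are \emph{read from} $\ov f$.
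\end{remark}

\begin{definition}
A \emph{Dixmier pair} over $L$ is a pair $P,Q\in W(L)$ with $[Q,P]=1$, such that $PI\subseteq I$ and $QI\subseteq I$ for some nonzero finitely generated right $A_1(L)$-submodule $I$ of $W(L)$. If $L$ is not mentioned, then $L=\C$.
\end{definition}

Automorphisms of $A_1(L)$ and conjugations take Dixmier pairs to Dixmier pairs.

\begin{lemma}[Compare with~\cite{St}]\label{chart}
Let $(P,Q)$ be a Dixmier pair over $L$.
\begin{enumerate}
\item For every valuation, the leading forms of the elements of $L\langle P,Q\rangle$ are polynomials.
\item After a conjugation, $P,Q\in L(Y)[X]$ and
\begin{equation}\label{bounded}
g\,L\langle P,Q\rangle\,g\subseteq A_1(L)\qquad\text{for some $g\in L[Y]\setminus\{0\}$.}
\end{equation}
\end{enumerate}
Conversely, $[Q,P]=1$ and~\eqref{bounded} imply that $(P,Q)$ is a Dixmier pair.
\end{lemma}

\begin{proof}
(1) Take $a\in I$ and $b\in W(L)$, both nonzero, with $bI\subseteq A_1(L)$. If $f\in L\langle P,Q\rangle$, then $\ov b\,\ov f^{\,n}\ov a$ is a polynomial for all $n$, and hence so is $\ov f$.

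(2) The localization $L(Y)[X]$ of $A_1(L)$ is a principal ideal domain. Multiplying $I$ on the left by an element of $W(L)$ we can assume that $I\,L(Y)[X]=L(Y)[X]$. Then $P,Q\in L(Y)[X]$, and some nonzero $g\in L[Y]$ satisfies $g\in I$ and $gI\subseteq A_1(L)$.

For the converse take $I:=L\langle P,Q\rangle gA_1(L)\subseteq g^{-1}A_1(L)$.
\end{proof}

\section{The expansion associated with a valuation}

In this section we write $QP$ as a combination of fractional powers of $P$ plus a remainder of value $\eta$, and we study how this expression varies with the valuation.

Let $(P,Q)$ be a Dixmier pair over $\C$ or over $K$, and let $v$ be a valuation such that $v(P)>0$ and $\ov P$ is not constant. We let $\cA_v$ be the closure of the $\C$-algebra $\C\langle P^{\pm1},Q\rangle$ in the completed division ring. The elements $fP^{-n}$ with $f\in\C\langle P,Q\rangle$ are dense in $\cA_v$. So the leading forms of the elements of $\cA_v$ are polynomials divided by powers of $\ov P$.

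\begin{lemma}\label{hensel}
If $Z_0\in\cA_v$ and $v(Z_0^nP^{-1}-1)\le-\delta<0$, then there is a unique $Z\in\cA_v$ such that $Z^n=P$ and $\ov Z=\ov{Z_0}$. Moreover $v(ZZ_0^{-1}-1)\le-\delta$.
\end{lemma}

\begin{proof}
Note that $Z_0$ is a unit of $\cA_v$. By~\eqref{bracket}, replacing $Z_0$ by $Z_0+\frac1n(P-Z_0^n)Z_0^{1-n}$ increases $\delta$ by at least $\min(\delta,\eta)$. So the iteration converges. If $Z'\ne Z$ were another such root, then $Z'^n-Z^n$ would have the nonzero leading form $n\ov Z^{\,n-1}\,\ov{Z'-Z}$.
\end{proof}

Suppose that $G\in\cA_v$ satisfies $nv(G)=jv(P)$ and $\ov G^{\,n}\in\C^\times\ov P^{\,j}$, with $j$ and $n$ coprime. Applying the lemma to a suitable $cG^aP^b$ we get an $n$-th root of $P$ in $\cA_v$. It follows that the orders of the roots of $P$ in $\cA_v$ are the divisors of a single integer $U$. We set $\Lambda_v:=\frac1U\Z$, and $\Lambda_{\rho,\sigma}:=\Lambda_{v_{\rho,\sigma}}$. Fixing a $U$-th root we obtain elements $P^q$ for $q\in\Lambda_v$. Another choice multiplies them by roots of unity, and when comparing valuations we always take compatible choices.

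\begin{definition}
An \emph{expansion} for $v$ is an equality
\begin{equation}\label{expansion}
QP=\sum_{q\in\Lambda_v}c_qP^q+H,\qquad\text{with $v(H)=\eta$,}
\end{equation}
where the sum is finite and $c_q\in\C$. The $q$ with $c_q\ne0$ are its \emph{exponents}. It is \emph{reduced} if all of them satisfy $qv(P)>\eta$.
\end{definition}

\begin{remark}\label{graded}
In an expansion $[H,P^q]=qP^q$ and $\{\ov H,\ov P\}=\ov P$. So $\ov P$ and $\ov H$ are algebraically independent. Each element of $\C\langle P^{\pm1},Q\rangle$ is a finite $\C$-linear combination of products $P^qH^n$, with $q$ in the group generated by $1$ and the exponents, and the leading forms of these products cannot cancel. Hence this group equals $\Lambda_v$, and the leading forms of $\cA_v$ span $\C[\ov P^{\,\pm1/U},\ov H]$.
\end{remark}

\begin{definition}
We say that $v$ is \emph{admissible} if there is a $\C$-derivation $E$ of the polynomial ring of leading forms ($\C[x,y]$ or $k[x,y]$), which acts as $-\partial$ on the scalars, such that $E\ov f=v(f)\ov f$ for all nonzero $f\in\C\langle P,Q\rangle$, and hence for all nonzero $f\in\cA_v$.
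\end{definition}

Over $\C$, each $v_{\rho,\sigma}$ with $v_{\rho,\sigma}(P)>0$ is admissible, with $E=\rho x\partial_x+\sigma y\partial_y$.

\begin{theorem}[Compare with~\cite{J} and {\cite[Theorem~4.1]{GGV1}}]\label{central}
If $v$ is admissible, then it has a reduced expansion. In every expansion for $v$, the form $\ov H$ is a polynomial divisible by each prime factor of $\ov P$.
\end{theorem}

\begin{proof}
Let $G=QP-\sum c_qP^q$, for any finite sum. Since $[G,P]=P$, we have $v(G)\ge\eta$. If $v(G)>\eta$, then $\{\ov G,\ov P\}=0$, and so there is a relation $\sum b_{ij}\ov G^{\,i}\ov P^{\,j}=0$ with scalar coefficients. Take one with the least number of terms and with some coefficient equal to $1$. Applying $E$, and using the minimality and Remark~\ref{eigen}, we see that all the $b_{ij}$ lie in $\C$ and that $iv(G)+jv(P)$ is the same for all the terms. Hence $q:=v(G)/v(P)$ lies in $\Lambda_v$, and $\ov G=c\ov P^{\,q}$ with $c\in\C$. We replace $G$ by $G-cP^q$ and continue. The process stops, because $q$ decreases in $\Lambda_v$ and stays positive.

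Now let $\pi$ be a prime factor of $\ov P$ of multiplicity $\mu$, and assume that $\ov H$ has order $-n\le0$ along $\pi$. Then $T:=\ov H^{\,\mu}\ov P^{\,n}$ has order zero, and $\{T,\ov P\}/(T\ov P)=\mu/\ov H$ has no pole along $\pi$. So $\{T,\pi\}$ vanishes on the curve $\pi=0$, which means that $T$ is a nonzero constant $c$ on it. Since $E\ov P=v(P)\ov P$, the derivation $E$ preserves the ideal $(\pi)$. Thus $-\partial c=(\mu\eta+nv(P))c$, contrary to Remark~\ref{eigen}.
\end{proof}

\begin{lemma}\label{cont}
Let $G=QP-\sum_{q\in\Lambda_v}c_qP^q\in\cA_v$, and let $v'$ be close enough to $v$.
\begin{enumerate}
\item We have $\Lambda_v\subseteq\Lambda_{v'}$. The value and the leading form of the element of $\cA_{v'}$ given by the same formula as $G$ are read from $\ov G$.
\item Assume that $v(G)=\eta$, and let $q$ satisfy $qv(P)>\eta$. Then, for $v'$ close enough, $P^q$ has the coefficient $c_q$ in every expansion for $v'$ (where $c_q:=0$ if $q\notin\Lambda_v$).
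\end{enumerate}
\end{lemma}

\begin{proof}
Approximate $P^{1/U}$ by $Z_0=fP^{-n}$ so that $v(Z_0^UP^{-1}-1)<-\delta$, with $\delta$ large. This inequality persists for $v'$, and so Lemma~\ref{hensel} applies to $v'$. For both valuations $G$ has the same value and leading form as $QP-\sum c_qZ_0^{qU}$, to which Remark~\ref{tend} applies. This proves~(1). If $q'$ is the largest number at which an expansion for $v'$ differs from $\sum c_qP^q$, then $q'v'(P)\le v'(G)$. Since $v'(G)/v'(P)$ is close to $\eta/v(P)<q$, statement~(2) follows.
\end{proof}

\section{Standard minimal pairs}

In this section the ground field is $\C$. The normal form that we obtain is well known (compare with~\cite[Section~6]{GGV1}), but we need to keep track of the group $\Lambda_{1,1}$.

\begin{definition}
A Dixmier pair is \emph{exceptional} if $\deg P<\deg Q$ and $\deg P\nmid\deg Q$. We then set $q_1:=1+\deg Q/\deg P$, so that $q_1>2$ and $q_1\notin\Z$. An exceptional pair $(P',Q')$ is \emph{smaller} than $(P,Q)$ if it has the same $q_1$, $\deg P'<\deg P$, and $\Lambda_{1,1}(P',Q')\subseteq\Lambda_{1,1}(P,Q)$. A \emph{minimal pair} is an exceptional pair that admits no smaller one.
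\end{definition}

\begin{remark}\label{ratio}
If $v=v_{\rho,\sigma}$ satisfies $v(QP)=q_1v(P)>\eta$, then $\ov Q\doteq\ov P^{\,q_1-1}$. So, when the direction moves, the equality $v(QP)=q_1v(P)$ is preserved up to and including the first direction at which $q_1v(P)=\eta$. There we have $\{\ov Q,\ov P\}=1$.
\end{remark}

\begin{remark}\label{shear}
Let $(\rho,\sigma)$ be an edge of $P$ with $\rho>\sigma>0$. The only possible monomials of $\ov H$ are $xy$ and $y^{1+\rho/\sigma}$. So, by Theorem~\ref{central}, $\sigma=1$ and $\ov P\doteq y^j(x-cy^\rho)^i$ with $i\ge1$. The automorphism $X\mapsto X+cY^\rho$ preserves $v_{\rho,1}$ and turns $\ov P$ into a monomial.
\end{remark}

\begin{lemma}\label{move}
Let the direction move monotonically from $v$ to $v'$ inside the open first quadrant, and assume that $\ov P\doteq x^iy^j$ all the time, except perhaps at $v'$. If $j=0$ assume that it moves counterclockwise, and if $i=0$ that it moves clockwise. Then $i\ne j$ and $\Lambda_{v'}\subseteq\Lambda_v$.
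\end{lemma}

\begin{proof}
At each direction before $v'$, the equality $\{\ov H,\ov P\}=\ov P$ gives $i\ne j$ and $\ov H=xy/(i-j)+c\ov P^{\,q}$. If $c\ne0$, then $\ov P^{\,q}$ is a monomial of degree $\rho+\sigma$ different from $xy$, and so it is a power of $x$ or of $y$. In all cases $xy$ is the leading form of $\ov H$ immediately afterwards. By Lemma~\ref{cont}(1) and Remark~\ref{graded}, the group $\Lambda$ does not change immediately after a direction, and immediately before a direction it can only be larger. The result follows.
\end{proof}

\begin{lemma}\label{reduce}
Let $(P,Q)$ be a Dixmier pair and let $\rho>\sigma\ge0$. Assume that for $v_{\rho,\sigma}$ we have $\ov P\doteq x^iy^j$ with $i\ge1$, and $\ov Q\doteq\ov P^{\,q_1-1}$ with $q_1>2$. If $\sigma=0$, assume also that there is an expansion with $\ov H\doteq xy$. Then an automorphism of $A_1$ takes $(P,Q)$ to a pair $(P',Q')$ with
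$$
\deg P'=i+j,\qquad\deg Q'=(q_1-1)(i+j)\qquad\text{and}\qquad\Lambda_{1,1}(P',Q')\subseteq\Lambda_{\rho,\sigma}(P,Q).
$$
\end{lemma}

\begin{proof}
Move the direction counterclockwise up to $(1,1)$, removing by Remark~\ref{shear} the finitely many edges that appear. All the time $v(P)\ge\rho\ge\eta/2$, and so Remark~\ref{ratio} applies. The inclusion follows from Lemma~\ref{move}, and from Lemma~\ref{cont}(1) for the first step when $\sigma=0$.
\end{proof}

\begin{definition}
An exceptional pair is \emph{standard} if it satisfies~\eqref{bounded} and $P=\sum_{i\le p}a_i(Y)X^i$, where $a_p(0)=0$, $0<p<p':=\deg a_p$, and $\ell_{\rho,\sigma}(P)\doteq x^py^{p'}$ for all the directions $(\rho,\sigma)>(1,0)$.
\end{definition}

Letting the direction tend to $(-1,1)$ we see that a standard pair satisfies
\begin{equation}\label{fuchs}
\deg a_i\le i+p'-p\qquad\text{for all $i$.}
\end{equation}

\begin{proposition}\label{standard}
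Each minimal pair becomes a standard minimal pair after an affine automorphism and a conjugation.
\end{proposition}

\begin{proof}
For $v_{1,1}$ the form $\ov H$ is quadratic. So by Theorem~\ref{central} we can assume that $\ell_{1,1}(P)\doteq x^py^{p'}$ with $p<p'$.

Suppose that $p=0$, and move the direction clockwise from $(1,1)$. Since $p'\ge2$, the equality $\{\ov Q,y^{p'}\}\doteq1$ is impossible. Hence, by Remark~\ref{ratio}, we meet an edge $(\rho,1)$ with $\rho\geq 2$, at which $v(QP)=q_1v(P)\ge q_1\rho>\eta$. There $\ov P\doteq y^j(x-cy^\rho)^i$ and $i+j<\rho i+j=p'$. Remark~\ref{shear} and Lemmas~\ref{move} and~\ref{reduce} give a smaller pair, a contradiction.

So $p>0$. By Remark~\ref{shear} and its symmetric version there is no edge in the open first quadrant. Let $(\rho,\sigma)\ge(0,1)$ be an edge starting at $(p,p')$, and let $x^iy^j$ be the monomial of $\ov H$ with $i$ maximum. If $i\ge2$, then it commutes with $x^py^{p'}$. This is impossible, because $\rho i+\sigma j=\rho+\sigma$ implies $i>j$. So $i\le1$, which forces $(\rho,\sigma)=(0,1)$ and $\ov P\doteq(x-c)^py^{p'}$. A translation of $X$ removes this edge. Finally we apply Lemma~\ref{chart}(2) and translate $Y$.
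\end{proof}

\begin{proposition}\label{first}
If $(P,Q)$ is standard, then $P$ has an edge. Let $(\rho,\sigma)\le(1,0)$ be the largest one, let $x^ry^s$ be the monomial of $\ell_{\rho,\sigma}(P)$ of lowest degree in $y$, and consider the reduced expansion for $v_{\rho,\sigma}$. Then:
\begin{enumerate}
\item $v_{\rho,\sigma}(P)>0$, and $q_1$ is the largest exponent.
\item $\Lambda_{\rho,\sigma}\subseteq\Lambda_{1,0}$ and $\Lambda_{\rho,\sigma}\subseteq\Lambda_{1,1}$.
\item $r\ge1$, $r\ne s$, $r+s<\deg P$, and the term of $\ov H$ of lowest degree in $y$ is $xy/(r-s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Move the direction clockwise from $(1,1)$. As long as no edge is passed, $v(P)/\eta=(\rho p+\sigma p')/(\rho+\sigma)$ decreases. It cannot reach $1/q_1$, since then $\sigma<0$, both $\ov P$ and $\ov Q$ would be divisible by $x$, and $\{\ov Q,\ov P\}\neq1$. This gives the edge and~(1). Going back, each exponent $q$ keeps satisfying $qv(P)>\eta$, and so~(2) follows from Lemma~\ref{cont}(2).

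Since $\sigma\le0<v(P)$, we have $r\ge1$. Clearly $r\leq p$ and $s<p'$. The form $\ov H$ is $xy$ times a polynomial in $x^{-\sigma}y^\rho$; when $\sigma=0$ this uses that $y\mid\ov P$. Comparing the lowest terms in $\{\ov H,\ov P\}=\ov P$ we obtain the rest of~(3).
\end{proof}

We call $(\rho,\sigma)$ the \emph{first edge}. For each of its exponents $q$, the number $qr$ is a positive integer, because $\ov P^{\,q}$ is a polynomial.

\begin{definition}\label{resonant}
A standard pair is \emph{resonant} if $1$ and the exponents $q$ of the first edge with $qr>1$ generate a proper subgroup of $\Lambda_{\rho,\sigma}$.
\end{definition}

\section{Deforming a standard pair}

In this section we deform a standard pair $(P,Q)$ into a Dixmier pair over $K$. The result is Theorem~\ref{family}. Throughout, $v:=v_{\rho,\sigma}$ is the valuation of the first edge, \eqref{expansion} is its reduced expansion, $\Sigma\ni0$ is the set of roots of $a_p$, and $\eps:=-\operatorname{sign}(r-s)$.

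The completion of $W(\C)$ for $v_{1,0}$ is the ring $\C(Y)((X^{-1}))$ of pseudodifferential operators. The \emph{order} of $f=\sum f_i(Y)X^i$ is $v_{1,0}(f)$, and $f_+:=\sum_{i\ge0}f_iX^i$. We set $\cA:=\cA_{v_{1,0}}$. By Proposition~\ref{first}(2), formula~\eqref{expansion} also defines an element $H\in\cA$.

\begin{remark}\label{dominant}
Let $v'$ be a valuation for which the term of highest order of $P$ has value $v'(P)$. The series $\sum f_iX^i$, with $f_i$ in the $v'$-completion of the field of rational functions in $Y$ and with $v'(f_iX^i)$ bounded above, form a complete ring, filtered by $\sup_iv'(f_iX^i)$. In it $P$ has an inverse of value $-v'(P)$. So $\cA_{v'}$ embeds in this ring, preserving values, and leading forms go to their expansions in powers of $x^{-1}$. Roots of $P$ go to roots of $P$. In particular the two meanings of $H$ agree. The same applies to pairs over $K$.
\end{remark}

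We define $V\in\C(Y)[X][[\theta]]$, recursively in the powers of $\theta$, by $V|_{\theta=0}=1$ and
\begin{equation}\label{flow}
DV=SV,\qquad S:=\eps\,(VHV^{-1})_+-\pi,
\end{equation}
where $\pi\in\C(Y)[[\theta]]$ is the sum of the polar parts, at the points of $\Sigma$, of the coefficient of $X^0$ in $\eps VHV^{-1}$. We write $f_\theta:=VfV^{-1}$, so that $Df_\theta=[S,f_\theta]$. The series $\psi:=Ve^{-\eps\theta H}$ satisfies $D\psi=(S-\eps H_\theta)\psi$. Hence it has order zero, and $\psi_+=G:=\exp\bigl(-\int_0^\theta\pi\bigr)$. Moreover
\begin{equation}\label{dress}
H_\theta=\psi H\psi^{-1},\quad P_\theta=e^{\eps\theta}\psi P\psi^{-1},\quad Q_\theta=\psi\Bigl(\sum c_qe^{\eps(q-1)\theta}P^{q-1}+e^{-\eps\theta}HP^{-1}\Bigr)\psi^{-1}.
\end{equation}
So $P_\theta$, $Q_\theta$ and $S$ are differential operators of finite order.

For a point $y_0\in\mathbb P^1$ we let $u$ be $Y-y_0$, or $1/Y$ if $y_0=\infty$. We set $O:=\C[[u]]$, $F:=\C((u))$ and $\cE_O:=O((X^{-1}))$.

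\begin{lemma}\label{roots}
We have $v(S)\le\eta$, and the $v$-leading forms of $P_\theta$, $H_\theta$ and $S$ are $e^{\eps\theta}\ov P$, $\ov H$ and $\eps\ov H$. At each point of $\Sigma$ we have $S,V^{\pm1}\in O[uX][[\theta]]$.
\end{lemma}

\begin{proof}
By~\eqref{bracket} and induction on the power of $\theta$, we have $v(H_\theta)\le\eta$ and $v(S)\le\eta$. The leading forms obey the equations obtained by replacing commutators by Poisson brackets. Since $\ov H$ is a polynomial, the given forms are their unique solution. If $\sigma<0$, then $\Sigma=\{0\}$, and each monomial $Y^jX^i$ of $S$ with $i\ge1$ has $j\ge i$, because $\rho i+\sigma j\le\rho+\sigma$. If $\sigma=0$, then $S$ has order one, and its leading coefficient vanishes on $\Sigma$ by Theorem~\ref{central}. In both cases the coefficient of $X^0$ is regular on $\Sigma$ by construction.
\end{proof}

Now let $y_0\notin\Sigma$. A \emph{lattice} at $y_0$ is a left $O$-submodule $M$ of $F[X]$ which spans $F[X]$ over $F$, is stable under right multiplication by $P$ and $Q$, and is finitely generated over $O[t]$, where $t$ acts as right multiplication by $P$. We let $\wh M$ be the closure of $M\,\C[P^{-1}]$ in $F((X^{-1}))$. Note that $\wh M\cA\subseteq\wh M$.

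\begin{lemma}\label{lattice}
There is a lattice at each $y_0\notin\Sigma$. If $y_0\ne\infty$, then we can take $M=O[X]\,g\,\C\langle P,Q\rangle$, with $g$ as in~\eqref{bounded}, and then $\wh Mg\subseteq\cE_O$.
\end{lemma}

\begin{proof}
Let $y_0\ne\infty$. Then $M\subseteq O[X]g^{-1}$ and $a_p$ is a unit of $O$. So the graded module of $M$ for the order is finitely generated over $O[a_px^p]$, and $M$ is a lattice. The closure $N$ of $\cE_OM$ lies in $\cE_Og^{-1}$, and its graded module has the form $u^cO[x^{\pm1}]$. Right multiplication by $P$ is bijective on this graded module, and hence on $N$. Thus $\wh M\subseteq N$.

Let $y_0=\infty$ and $\vartheta:=YX$, so that $[\vartheta,u]=u$. By~\eqref{fuchs}, $u^{p'-p}P=\sum_{i\le p}b_i\vartheta^i$, where $b_i\in O$ and $b_p$ is a unit. Hence $M_0:=\sum_{i<p}O\vartheta^i\C[P]$ is stable under left multiplication by $\vartheta$. Since $p'>p$, the polynomial $\chi(z):=\sum b_i(0)z^i$ satisfies
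$$
\chi(\vartheta-j)\,u^jM_0\subseteq u^{j+1}M_0\qquad\text{for all $j\in\Z$.}
$$
Let $f\in M_0Q^n$. Since $M_0Q^n\subseteq u^{-c}M_0$ for some $c$, and left and right multiplications commute, we have $\prod_{j=0}^c\chi(\vartheta-j)f\in M_0$. Suppose that $f\in u^{-l}M_0\setminus u^{1-l}M_0$ with $l>0$. Its class modulo $u^{1-l}M_0$ is annihilated by that product and by $\chi(\vartheta+l)$. So two roots of $\chi$ differ by an integer greater than or equal to $l$, which bounds $l$ independently of $n$. Therefore $\sum_nM_0Q^n$ is a lattice.
\end{proof}

\begin{lemma}\label{mero}
Let $M$ be a lattice at $y_0\notin\Sigma$. There is $\Delta\in O[[\theta]]$, nonzero modulo $\theta$, such that $\Delta\psi\in\wh M[[\theta]]$ and each coefficient of $\Delta\psi$ lies in $O[[\theta]][u^{-1}]$.
\end{lemma}

\begin{proof}
The space $F[X]$ is free over $F[t]$, with basis $1,\dots,X^{p-1}$. The reflexive hull $M^{**}\subseteq F[X]$ of $M$ is projective over the two-dimensional regular ring $O[t]$. So it is free, as is every finitely generated projective module over the polynomial ring of a principal ideal domain~\cite{Se}. Moreover $M^{**}/M$ has finite length and is annihilated by a nonzero element of $\C[t]$. Hence a basis $e_1,\dots,e_p$ of $M^{**}$ identifies
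$$
F[X]=F[t]^p,\qquad F((X^{-1}))=F((t^{-1}))^p\qquad\text{and}\qquad\wh M=O((t^{-1}))^p.
$$
Take $n$ such that $t^nF[[t^{-1}]]^p$ contains the operators of order at most zero. Since $\wh MH\subseteq\wh M$, for each $e=e_it^j$ with $0\le j\le n$ we find recursively
$$
f_e\in e+\theta\,t^{-1}O[[t^{-1}]]^p[[\theta]]\qquad\text{such that}\qquad f_e\exp(\eps\theta H)\in O[t]^p[[\theta]].
$$
The same recursion shows that no nonzero $f\in t^{-1}F[[t^{-1}]]^p[[\theta]]$ has $f\exp(\eps\theta H)\in F[t]^p[[\theta]]$. As $\psi\exp(\eps\theta H)=V$, it follows that $\psi=\sum\alpha_ef_e$ with $\alpha_e\in F[[\theta]]$. Consequently
$$
\sum\alpha_e(f_e)_+=G\in O[[\theta]].
$$
Each coefficient of $f_e$, as a series in $X^{-1}$, involves finitely many of its coordinates, and so it lies in $O[[\theta]][u^{-1}]$. Modulo $\theta$ the $(f_e)_+$ are the linearly independent elements $e$. By Cramer's rule there is $\Delta$, nonzero modulo $\theta$, with $\Delta\alpha_e\in O[[\theta]]$ for all $e$.
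\end{proof}

In what follows $D-S$ denotes the map $f\mapsto Df-Sf$, where $D$ acts on the coefficients.

\begin{proposition}\label{rational}
There is a nonzero $g_1\in\C[[\theta]][Y]$ such that $g_1T(g_1a)\in A_1(\C[[\theta]])$, for all $a\in A_1(\C[[\theta]])$ and all compositions $T$ of the map $D-S$ and the left multiplications by $P_\theta$ and $Q_\theta$.
\end{proposition}

\begin{proof}
We first find, at each $y_0$, an element $\Delta\in O[[\theta]]$, nonzero modulo $\theta$, such that the coefficients of $\Delta T(\Delta a)$ lie in $O[[\theta]]$ for all $a\in O[[\theta]][X]$. At infinity $O[[\theta]]$ is replaced by $O[[\theta]][u^{-1}]$ in this condition.

Let $y_0\in\Sigma$. We have $T=VT_0V^{-1}$, where $T_0$ is a word in $P$, $Q$ and $D$. Conjugation by $u$ preserves $O[uX]$. So, by Lemma~\ref{roots} and~\eqref{bounded}, a power of $u$ works.

Let $y_0\notin\Sigma$. By~\eqref{dress} and the equality $D-S=\psi(D-\eps H)\psi^{-1}$, we have $T=\psi T_1\psi^{-1}$, where $T_1$ is a polynomial in $D$ with coefficients in $\cA\otimes\C[[\theta]]$. The antiautomorphism that fixes $Y$ and sends $X$ to $-X$ preserves~\eqref{bounded} and~\eqref{fuchs}. Since $e^{-\eps\theta H}\psi^{-1}=V^{-1}$, Lemmas~\ref{lattice} and~\ref{mero} have mirror versions for $\psi^{-1}$. We take a $\Delta$ that serves for both $\Delta\psi$ and $\psi^{-1}\Delta$. This settles $y_0=\infty$. If $y_0$ is finite, then the coefficients of the powers of $\theta$ in $T_1(\psi^{-1}\Delta a)$ lie in the closure of $\cA gO[X]$, and we conclude because $\wh M\cA g\subseteq\cE_O$. When moreover $P$ and $Q$ are regular at $y_0$, we have $\cA\subseteq\cE_O$, and we can take $\Delta=1$.

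By the Weierstrass preparation theorem we can assume that each $\Delta$ is a polynomial in $u$. Let $g_1$ be the product of all of them, the one at infinity being multiplied by a power of $Y$ so that it becomes a polynomial in $Y$. The coefficients of $g_1T(g_1a)$ lie in $\C(Y)[[\theta]]$, have no finite pole, and have a pole of bounded order at infinity. So they lie in $\C[[\theta]][Y]$.
\end{proof}

\begin{lemma}\label{exp}
The coefficients of the Laurent expansions of $P_\theta$, $Q_\theta$ and $S$ at $Y=0$ are exponential polynomials.
\end{lemma}

\begin{proof}
We use repeatedly that a finite linear differential system with constant coefficients, whose inhomogeneous term is an exponential polynomial, has only exponential polynomial solutions.

The reduced expansion for $v_{1,0}$ gives $H=\sum_{q>1/p}\tau_qP^q+hX+b+\cdots$, where $\tau_q\in\C$, $h\in\C[Y]$, $b\in\C(Y)$, and the dots have negative order. Let $\wt P:=\psi P\psi^{-1}=\sum\wt a_iX^i$ and $\lambda:=GXG^{-1}-X$. Then
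\begin{equation}\label{closed}
(H_\theta)_+=\sum\tau_q(\wt P^q)_++hX+b+h\lambda,\qquad\wt a_p=a_p,\qquad\wt a_{p-1}=a_{p-1}+pa_p\lambda.
\end{equation}

Assume that $\sigma<0$. Looking at the term of $H$ of highest order we see that $qv(P)\le\eta$ whenever $\tau_q\ne0$. Let $\wt P_n$ be the $(\rho,\sigma)$-homogeneous component of $\wt P$ of degree $v(P)-n$. It lies in a finite dimensional space, and $\wt P_0$ is constant by Lemma~\ref{roots}. Since $a_p$ is a monomial, \eqref{closed} expresses the component of $S$ of degree $\eta-n$, for $n>0$, as a constant linear function of $\wt P_n$ plus a polynomial function of $\wt P_1,\dots,\wt P_{n-1}$. So $D\wt P=[S,\wt P]-\eps\wt P$ gives the result for $\wt P$ and $S$ by induction on $n$. Then $DQ_\theta=[S,Q_\theta]$ gives it for $Q_\theta$.

Assume that $\sigma=0$. Then $S=\eps(hX+b+h\lambda)-\pi$ and $D\lambda=-d\pi/dY$. Since $h$ vanishes on $\Sigma$, this is an affine system with constant coefficients, in the space of the sums of polar parts at $\Sigma$ of a fixed large order. This gives the result for $\lambda$ and $S$. By Lemma~\ref{roots}, $S$ is the sum of $\eps h'(0)YX$, a scalar, and monomials $Y^jX^i$ with $j>i$. So the result for $P_\theta$ and $Q_\theta$ follows by induction on $j-i$.
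\end{proof}

\begin{theorem}\label{family}
The operators $P_\theta$, $Q_\theta$ and $S$ lie in $K_0(Y)[X]\subseteq W(K)$, and:
\begin{enumerate}
\item There are a nonzero $g_2\in K[Y]$ and a right $A_1(K)$-module $J$, with $g_2\in J\subseteq g_2^{-1}A_1(K)$, which is stable under $D-S$ and under left multiplication by $P_\theta$ and $Q_\theta$. In particular $(P_\theta,Q_\theta)$ is a Dixmier pair over $K$.
\item $Q_\theta P_\theta=\sum c_qP_\theta^q+H_\theta$ is an expansion for $v_{\rho,\sigma}$, and the leading forms of $P_\theta$ and $H_\theta$ are $e^{\eps\theta}\ov P$ and $\ov H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{rational} the coefficients of the three operators are rational functions over $\C((\theta))$. By Lemma~\ref{exp} their Laurent coefficients lie in $K_0$, and so they are rational over $K_0$. Let $g_2\in K_0[Y]$ be a large power of a common denominator, and write $g_1=g'g''$, where $g'\mid g_2$ and $g''$ is coprime to $g_2$.

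Over $\C((\theta))$ the elements $T(g_1a)$ span a right module that is stable under the three maps. Its localization at $g''$ is also stable, contains $g_2$, and lies in $g_2^{-1}A_1[g''^{-1}]$. The ring $A_1[g_2^{-1}]$ is stable too. So the smallest stable right $A_1(K_0)$-module containing $g_2$ lies in $g_2^{-1}A_1(K_0)$. Extending scalars to $K$ we obtain~(1).

Since $v(S)\le\eta$, conjugation by $V$ does not increase $v$. So it takes the approximations $fP^{-n}$ of a root of $P$ to approximations of a root of $P_\theta$. Now~(2) follows from Lemmas~\ref{hensel} and~\ref{roots}.
\end{proof}

\section{Cutting the first edge}

In this section we assume that the standard pair is not resonant, and we pass to the limit in the family of Theorem~\ref{family}. From now on we write $P$, $Q$ and $H$ instead of $P_\theta$, $Q_\theta$ and $H_\theta$. We let $R$ and $H_0$ be the leading forms of the original $P$ and $H$ at the first edge $(\rho,\sigma)$, and we set $\Lambda:=\Lambda_{\rho,\sigma}$ and $d:=\rho r+\sigma s$.

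We say that a valuation $w=w_{\rho',\sigma'}$ is \emph{good} if $\Lambda\subseteq\Lambda_w$ and~\eqref{expansion}, with the original coefficients $c_q$, is an expansion for $w$. The letter $\eta$ always denotes $\rho'+\sigma'$ for the valuation under consideration. We will join the first edge to a valuation with $\eta=0$ by a path of good valuations.

\begin{remark}\label{change}
We will replace the generators of $A_1(K)$ by $(e^{c\theta}X,e^{-c\theta}Y)$ with $c\in\R$, or by $(X-\xi,Y)$ with $\xi\in K[Y]$. In the new generators the derivation that acts on the coefficients is $D+[\varphi,-]$, where $\varphi\in\C XY$ in the first case and $\varphi\in K[Y]$ in the second. We then replace $S$ by $S+\varphi$. This preserves the equalities $DP=[S,P]$ and $DQ=[S,Q]$. It also preserves Theorem~\ref{family}(1), since $D-S$ changes by a right multiplication.
\end{remark}

\begin{lemma}\label{admissible}
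Let $w=w_{\rho',\sigma'}$. Assume that $w(P)>0$, that $\ov P\notin k[y]$, and that the part of $S$ of positive order has value at most $\eta$. Then $w(S-c)\le\eta$ for some $c\in K$. Let $\ov S$ be the leading form of $S-c$ if equality holds, and zero otherwise. Then $\ov S\in k[x,y]$, and $w$ is admissible, with
\begin{equation}\label{E}
E=\rho'x\partial_x+\sigma'y\partial_y-\partial+\{\ov S,-\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_0\in K(Y)$ be the coefficient of $X^0$ in $S$. Removing successively the constant leading terms, we find $c\in K$ such that $S_0-c$ is zero or has a nonconstant leading form. If $w(S_0-c)>\eta$, then $w([S,P])>w(P)$ by~\eqref{bracket}, because $\ov P$ depends on $x$. This is impossible, since $[S,P]=DP$.

If $\ov S\ne0$, then $(D-S+c)^ng_2\in J$ has leading form $(-\ov S)^n\ov{g_2}$, because $\eta>0$. So $\ov{g_2}^{\,2}\ov S^{\,n}$ is a polynomial for all $n$, and hence so is $\ov S$. Finally, for any $f\neq 0$ the part of $Df$ of value $w(f)$ is $(w(f)+\partial-\rho'x\partial_x-\sigma'y\partial_y)\ov f$. For $f\in\C\langle P,Q\rangle$ it equals $\{\ov S,\ov f\}$, which gives~\eqref{E}.
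\end{proof}

\begin{lemma}\label{limitgood}
Let $w$ be an admissible valuation with $w(P)\ge r\eta$, which is an end point of an open segment of good valuations. Then $w$ is good.
\end{lemma}

\begin{proof}
By Theorem~\ref{central} there is an expansion for $w$. By Lemma~\ref{cont}(2), each exponent $q$ of~\eqref{expansion} with $qr>1$ is one of its exponents. As the pair is not resonant, $\Lambda\subseteq\Lambda_w$. So $H$ is defined in $\cA_w$, and $w(H)=\eta$ by Lemma~\ref{cont}(1).
\end{proof}

We set $\sigma_0:=\eps/(r-s)<0$.

\begin{proposition}\label{leg1}
There is a good valuation $w=w_{\rho_0,\sigma_0}$ such that $w(P)=r\eta$, the part of $S$ of positive order has value at most $\eta$, and the terms of $\ov P$ and $\ov H$ of lowest degree in $x$ are nonzero scalar multiples of $x^ry^s$ and $xy$.
\end{proposition}

\begin{proof}
The term $e^{\eps\theta}X^rY^s$ has value $\eps+r\rho_0+s\sigma_0=r\eta$. So, if $\sigma=0$, then any large $\rho_0$ works, by Theorem~\ref{family}(2) and Lemmas~\ref{cont}(1) and~\ref{roots}.

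Let $\sigma<0$, $w_t:=w_{t\rho,t\sigma}$ and $t_0:=\sigma_0/\sigma$. We claim that for all $t\ge t_0$
\begin{equation}\label{claim}
\text{$w_t$ is good,}\qquad w_t(P)=\eps+td,\qquad\ov P=R\qquad\text{and}\qquad\ov H=H_0.
\end{equation}
By Theorem~\ref{family}(2) and Lemma~\ref{cont}(1) this is true for large $t$. Since $R$ and $H_0$ are homogeneous, the same lemma shows that it is an open condition. So it suffices to prove it for a $t\ge t_0$, assuming that it holds for all the larger values.

By continuity $w_t(P)=\eps+td$. This is at least $r\eta$, since $\eps+td-rt(\rho+\sigma)=(r-s)(\sigma_0-t\sigma)$, when $r>s$. When $r<s$ we have $\eps=1$, and every exponent $q$ satisfies $qw_t(P)>qtd>\eta$; in the proof of Lemma~\ref{limitgood} this inequality can be used in place of $w(P)\geq r\eta$.

The term of $P$ of highest order has value $\eps+td$, and so Remark~\ref{dominant} applies to $w_t$ and to the larger values of $t$. By continuity $w_t(H_+)\le\eta$. Hence $w_t$ is admissible by Lemma~\ref{admissible}, and good by Lemma~\ref{limitgood}. By Theorem~\ref{central} the form $\ov H$ is a polynomial, and so it is also the leading form of $H_+$. Now $S=\eps H_+-\pi$, where $\pi\in Y^{-1}K[Y^{-1}]$. Thus $\ov S-\eps\ov H$ lies in $k[y^{-1}]\cap k[x,y]=k$. Inserting this in~\eqref{E}, and using $\{\ov H,\ov P\}=\ov P$, we obtain
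$$
\bigl(t(\rho x\partial_x+\sigma y\partial_y)-\partial\bigr)\ov P=td\,\ov P\qquad\text{and}\qquad\bigl(t(\rho x\partial_x+\sigma y\partial_y)-\partial\bigr)\ov H=t(\rho+\sigma)\ov H.
$$
By Remark~\ref{eigen}, $\ov P$ and $\ov H$ are $(\rho,\sigma)$-homogeneous. So they coincide with the leading forms for slightly larger $t$, which are $R$ and $H_0$. This proves~\eqref{claim}, and we take $w:=w_{t_0}$.
\end{proof}

By a change of generators of the first kind in Remark~\ref{change}, we can assume that the valuation of Proposition~\ref{leg1} is $w_{\eta_0,0}$.

\begin{proposition}\label{leg2}
After replacing $X$ by $X-\xi$, for some $\xi\in K[Y]$, the following holds for all small $\eta>0$:
\begin{equation}\label{claim2}
\text{$w_{\eta,0}$ is good,}\qquad w_{\eta,0}(P)=r\eta,\qquad\ov P\doteq x^ry^s\qquad\text{and}\qquad\ov H\doteq xy.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{leg1} and Lemma~\ref{cont}(1), condition~\eqref{claim2} holds on a maximal nonempty interval $(\eta_1,\eta_0)$. Assume that $\eta_1>0$, and consider $w:=w_{\eta_1,0}$. We have $w(P)=r\eta_1$, and the term of $\ov P$ of highest degree in $x$ is a multiple of $x^ry^s$. When $\eta$ decreases, the value of a term of positive order decreases at least as much. So $w$ is admissible by Lemma~\ref{admissible}, and good by Lemma~\ref{limitgood}.

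By Theorem~\ref{central} and Lemma~\ref{cont}(1), $\ov H\doteq xy-b(y)$ for some $b\in k[y]$, and each prime factor of $\ov P$ divides $\ov H$. If $b(0)\ne0$, then $\ov H$ is irreducible and $\ov P\doteq\ov H^{\,r}$, which contradicts $r\ne s$. Hence
$$
\ov H\doteq y(x-\xi_1)\qquad\text{and}\qquad\ov P\doteq y^s(x-\xi_1)^r\qquad\text{with $\xi_1\in k[y]$.}
$$
By the maximality of the interval, $\xi_1\ne0$. We take $X-e^{\eta_1\theta}\xi_1(Y)$ as the new $X$. This preserves $w$ and the bound for the part of $S$ of positive order, and it turns $\ov P$ and $\ov H$ into monomials. So~\eqref{claim2} now holds on a maximal nonempty interval $(\eta_2,\eta_1)$, and we repeat the argument.

It remains to check that the process stops. Each element of $K(Y)$ is a series $\sum\xi_\nu e^{\nu\theta}$ with $\xi_\nu\in k(Y)$, having finitely many terms above any given $\nu$. Write $P=\sum a_iX^i$ at the start of the process. Let $\Gamma$ be the monoid generated by $-\eta_0$ and the exponents $\nu$ that occur in the $e^{(i-r)\eta_0\theta}a_i$. These exponents are not positive, and so $\Gamma\cap[-\eta_0,0]$ is finite. Since $\xi_1\ne0$, the largest exponent of $a_{r-1}$ is $\eta_1$, and so $\eta_1-\eta_0\in\Gamma$. It follows that the exponents of the new $e^{(i-r)\eta_0\theta}a_i$ again lie in $\Gamma$. By induction $\eta_n-\eta_0\in\Gamma$ whenever $\eta_n>0$, which finishes the proof.
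\end{proof}

\begin{theorem}\label{cut}
A standard pair that is not resonant admits a smaller exceptional pair.
\end{theorem}

\begin{proof}
We use the generators given by Proposition~\ref{leg2}. The formula that defines $w_{0,0}$ makes sense on $K(Y)[X]$. The elements of value at most zero form a subring, and taking the coefficient of $e^{0\theta}$ is a ring homomorphism $f\mapsto f_\infty$ from it to $k(Y)[X]$.

Let $f\in\C\langle P,Q\rangle$ be nonzero. By Remark~\ref{graded} and~\eqref{claim2}, for small $\eta$ the value $w_{\eta,0}(f)$ is proportional to $\eta$. Hence $w_{0,0}(f)=0$, and $\ell_{1,0}(f_\infty)$ is the $w_{\eta,0}$-leading form of $f$. In particular $P_\infty$ and $Q_\infty$ are defined, $[Q_\infty,P_\infty]=1$,
$$
\ell_{1,0}(P_\infty)\doteq x^ry^s\qquad\text{and}\qquad\ell_{1,0}(Q_\infty)\doteq(x^ry^s)^{q_1-1}.
$$
Normalize $g_2$ so that $w_{0,0}(g_2)=0$. By Theorem~\ref{family}(1) we have $g_2fg_2\in A_1(K)$. So $(P_\infty,Q_\infty)$ satisfies~\eqref{bounded} with the polynomial $(g_2)_\infty$, and it is a Dixmier pair over $k\simeq\C$.

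Again by Remark~\ref{graded}, the $v_{1,0}$-leading forms of the elements of $k\langle P_\infty^{\pm1},Q_\infty\rangle$ span the algebra with basis $(x^ry^s)^q(xy)^n$, where $q\in\Lambda$ and $n\ge0$. Thus $\Lambda_{1,0}(P_\infty,Q_\infty)=\Lambda$. The remainder of the reduced expansion of this pair for $v_{1,0}$ has leading form $xy/(r-s)+c\,(x^ry^s)^{1/r}$, where $c=0$ unless $1/r\in\Lambda$. So there is an expansion whose remainder has leading form $xy/(r-s)$. Lemma~\ref{reduce} now gives an exceptional pair with the same $q_1$, with $\Lambda_{1,1}\subseteq\Lambda$, and whose first element has degree $r+s$. By Proposition~\ref{first} it is smaller than the original pair.
\end{proof}

\section{The greatest common divisor of the degrees}

In this last section we describe the resonant pairs and we prove the results stated in the introduction.

\begin{proposition}\label{shape}
Let $(P,Q)$ be a resonant standard pair with first edge $(\rho,\sigma)$, and set $m:=r$. Let $a$ be the denominator of $q_1$. Then:
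\begin{enumerate}
\item $\sigma<0$, $(\rho,\sigma)$ is the only edge of $P$, and $\ell_{\rho,\sigma}(P)=\bigl(xf(x^{-\sigma}y^\rho)\bigr)^m$ with $f(0)\ne0$.
\item All the exponents lie in $\frac1m\Z$, one of them is $1/m$, and the other ones generate with $1$ a proper subgroup of $\frac1m\Z$. In particular $a$ is a proper divisor of $m$.
\item $1/(m\rho)\in\Lambda_{1,1}$, $\rho\ge2$, $\deg P\ge3m\rho$ and $\deg P\geq 9m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement~(2) follows from Definition~\ref{resonant} and Remark~\ref{graded}, since $qr$ is a positive integer for each exponent $q$, and $q_1r>1$. The polynomial $\ov P^{\,1/m}$ contains the monomial $xy^{s/m}$, and its degree $\rho+\sigma s/m$ is greater than $\rho+\sigma$. So $\sigma<0$ and $s=0$. A further edge would have a monomial with a negative power of $y$. This proves~(1).

By Theorem~\ref{central} the form $\ov H$ is not a monomial. So its highest term is a multiple of $xy(x^{-\sigma}y^\rho)^n$ with $n\ge1$. For directions slightly larger than $(\rho,\sigma)$ this term is the leading form of $H$, and it has value greater than $\eta$. Hence it equals $(x^py^{p'})^q$, up to a scalar, for an exponent $q$ of those directions. Comparing $(\rho,\sigma)$-degrees we get $q=(\rho+\sigma)/(m\rho)$. As in Proposition~\ref{first}(2), $q\in\Lambda_{1,1}$. Since $1/m\in\Lambda_{1,1}$ and $\gcd(\rho,\sigma)=1$, we obtain $1/(m\rho)\in\Lambda_{1,1}$. So $m\rho$ divides $p$ and $p'$, and $0<p<p'$ gives $\deg P\ge3m\rho$. Clearly $\rho\geq 2$, and the last inequality needs a proof only for $\rho=2$. In that case $(p,p')=2m(1+n,1+2n)$, and so $\deg P\geq 10m$.
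\end{proof}

\begin{lemma}\label{euclid}
Let $P,Q\in A$ satisfy $[Q,P]=1$. If they do not generate $A$, then there is an exceptional pair $(P',Q')$ such that $\gcd(\deg P',\deg Q')$ divides $\gcd(\deg P,\deg Q)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{chart}(1), the leading forms of the elements of $A$ are polynomials. So the elements of degree at most zero are scalars. If $\deg P=\deg Q=1$, then $\ell_{1,1}(P)$ and $\ell_{1,1}(Q)$ generate $\C[x,y]$, and so $P$ and $Q$ generate $A$. Otherwise these forms commute. Replacing $(P,Q)$ by $(Q,-P)$ if necessary, we assume that $\deg P\le\deg Q$. If $\deg P\mid\deg Q$, then we lower $\deg Q$ by subtracting a multiple of a power of $P$, and the new greatest common divisor divides the old one. After finitely many steps we reach an exceptional pair.
\end{proof}

\begin{proof}[Proof of Theorem B]
Exceptional pairs exist by Lemma~\ref{euclid}. A smaller pair has a smaller greatest common divisor. So the chosen pair is minimal, and by Proposition~\ref{standard} we can assume that it is standard. By Theorem~\ref{cut} it is resonant, and Proposition~\ref{shape} applies.
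\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{euclid} it suffices to show that $\gcd(\deg P,\deg Q)$ has at least three prime factors for every exceptional pair $(P,Q)$. Take a minimal pair $(P',Q')$ equal to or smaller than $(P,Q)$. By Proposition~\ref{standard} and Theorem~\ref{cut} we can assume that it is standard and resonant. Let $m$, $\rho$ and $a$ be as in Proposition~\ref{shape} for this pair. Since
$$
\frac1{m\rho}\in\Lambda_{1,1}(P',Q')\subseteq\Lambda_{1,1}(P,Q),
$$
the integer $m\rho$ divides $\deg P$. Moreover $\deg P\ge\deg P'\ge3m\rho$. Therefore
$$
\gcd(\deg P,\deg Q)=\frac{\deg P}{a}=\frac ma\cdot\rho\cdot\frac{\deg P}{m\rho}
$$
is a product of three integers greater than one.
\end{proof}

\begin{remark}
The same computation gives $\gcd(\deg P,\deg Q)\ge9m/a\ge18$. In particular the value $16$, which is the first one left open in~\cite{GGV1}, does not occur. For $A=A_1$ these results hold over any field of characteristic zero, since $P$ and $Q$ are defined over a subfield that embeds in $\C$.
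\end{remark}

\begin{remark}
Nonresonance is used only in Lemma~\ref{limitgood}. For a resonant pair we do not know that the root $P^{1/m}$ still exists at the last valuation $w_{t_0}$ of Proposition~\ref{leg1}. This is the one case that remains to be settled in order to prove DC$'$.
\end{remark}

\end{document}
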